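\documentclass{amsart}
\usepackage{amssymb,enumerate}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newcommand\N{\mathbb N}
\newcommand\R{\mathbb R}
\newcommand\x{\underline X}
\newcommand\f{\underline f}
\newcommand\g{\underline g}
\newcommand\h{\underline h}
\newcommand\al\alpha
\newcommand\ga\gamma
\newcommand\la\lambda
\newcommand\de\delta
\newcommand\ep\varepsilon
\newcommand\si\sigma
\renewcommand\O{\mathcal O}
\newcommand\cA{\mathcal A}
\newcommand\cP{\mathcal P}
\newcommand\p{\mathfrak p}
\newcommand\q{\mathfrak q}
\DeclareMathOperator\hess{Hess}
\DeclareMathOperator\conv{conv}
\DeclareMathOperator\st{st}
\DeclareMathOperator\dist{dist}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}

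\title[Lasserre relaxations and flat faces]
{A criterion for the exactness of Lasserre relaxations of nonconvex sets with flat faces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $S\subseteq\R^n$ be a compact set with nonempty interior, given by finitely many polynomial inequalities. Kriel and Schweighofer proved that some Lasserre relaxation equals the convex hull of $S$, under hypotheses that force every constraint to be positively curved on the boundary of this hull. A single linear constraint can destroy their conclusion.

We admit any number of linear constraints, require curvature only of certain Lagrangians, and determine precisely when the relaxation becomes exact: the quadratic module must be Archimedean and an error bound of Robinson type must hold. This bound has to be tested at finitely many points only, and it is automatic if active gradients are linearly independent. The error bound also characterizes exactness in the presence of sos-concave constraints, once their products with a ball constraint are added. An example shows that these products cannot be left out.
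\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Basic notation}
Let $\N:=\{1,2,\dots\}$, $n\in\N$ and $\x:=(X_1,\dots,X_n)$. We write $A[\x]_d$ for the polynomials of degree at most $d$ over a ring $A$, and we call the elements of $A[\x]_1$ \emph{linear}. A finite tuple $\f$ in $\R[\x]$ defines the set
\[S(\f):=\{x\in\R^n\mid f(x)\ge0\text{ for all }f\in\f\}.\]
Its \emph{quadratic module} $M(\f)$ consists of the sums of terms $s^2f$ with $s\in\R[\x]$ and $f\in\f\cup\{1\}$. Allowing only terms of degree at most $d$ gives $M_d(\f)$. The \emph{preordering} of $\f$ is the quadratic module of all products of distinct entries of $\f$. One calls $M(\f)$ \emph{Archimedean} if it contains $\rho-\|\x\|^2$ for some $\rho\in\N$.

The \emph{Lasserre relaxation} \cite{las} of degree $d\in\N$ is
\[S_d(\f):=\{(L(X_1),\dots,L(X_n))\mid L\in\R[\x]_d^*,\ L\ge0\text{ on }M_d(\f),\ L(1)=1\}.\]
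It is a projection of a spectrahedron and contains $\conv S(\f)$. We say that $\f$ \emph{has an exact Lasserre relaxation} if $S_d(\f)=\conv S(\f)$ for some $d$.

\subsection{Earlier work}
A polynomial $g$ is \emph{strictly quasiconcave} at $v$ if $\hess g(v)$ is negative definite on $\nabla g(v)^\perp$. The \emph{convex boundary} of $S$ is $S\cap\partial\conv S$. Kriel and Schweighofer \cite[Corollary 56]{ks2} proved exactness under three hypotheses: the quadratic module is Archimedean, the convex boundary lies in the closure of the interior of $S$, and each constraint is strictly quasiconcave at its zeros on the convex boundary.

They single out the last hypothesis as the most restrictive one. For $n\ge2$ it rules out linear constraints. It also rules out many other \emph{sos-concave} ones, i.e., polynomials $h$ with $-\hess h=P^TP$ for a polynomial matrix $P$. Helton and Nie \cite[Theorem 4.4]{hn2} allow such constraints, but their semidefinite representation of $\conv S$ is assembled from small pieces and is not a Lasserre relaxation. For \emph{convex} $S$, sos-concave constraints are compatible with exactness \cite[Main Theorem 4.8]{ks1}. For nonconvex $S$, exactness can fail already for two disks cut by a half-plane \cite[Example 4.10]{ks1}. The reason is an obstruction due to Gouveia and Netzer \cite[Proposition 4.1]{gn}, which extends one from \cite{nps}.

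For a single objective function, finite convergence holds under standard optimality conditions \cite{nie}, and Huang \cite{hua} has bounded the degree. These results require strict complementarity and isolated minimizers, so they give no degree that serves all linear objectives at once.

\subsection{Flat and curved constraints}\label{subs:setting}
For the rest of the article, $\g$ and $\h$ are finite, possibly empty, tuples of nonzero real polynomials. The entries of $\h$ are assumed to be sos-concave and are called the \emph{flat} constraints. Those of $\g$ are called \emph{curved}. Entries in different positions count as different constraints. We put
\[C:=S(\h),\qquad S:=S(\g,\h),\qquad\ga(x):=\max(\{0\}\cup\{-g(x)\mid g\in\g\}),\]
and \emph{we assume that $S$ is compact with nonempty interior}. The set $C$ is convex. By $G_v$ and $H_v$ we denote the sets of curved and of flat constraints that vanish at $v\in S$.

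\begin{df}
A \emph{Slater point} is a point of $C$ at which all curved constraints are positive. It may lie on the boundary of $C$. A point $v\in S$ is \emph{inner} if $v=\theta y+(1-\theta)z$ with a Slater point $y$, some $z\in\conv S$ and $0<\theta\le1$. The other points of $S$ form the \emph{curved boundary}.
\end{df}

The curved boundary is contained in the convex boundary, and the two agree if $\h$ is empty.

\begin{df}\label{df:so}
A \emph{multiplier} at $v\in S$ is a family $\la\in[0,\infty]^{G_v\cup H_v}$ with $\sum_{g\in G_v}\la_g=1$. It is \emph{supporting} if
\[\sum_a\la_a\nabla a(v)^T(y-v)\ge0\qquad\text{for all Slater points }y.\]
It is \emph{definite} if
\begin{equation}\label{eq:definite}
\sum_a\la_a\,e^T\hess a(v)e<0
\end{equation}
for all $e\ne0$ that are orthogonal to every $\nabla a(v)$ with $\la_a>0$. The \emph{second order condition} says that at each point of the curved boundary every supporting multiplier is definite.
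\end{df}

Here $\infty\cdot0:=0$. The sums make sense because, by concavity, the flat terms are nonnegative in the first sum and nonpositive in the second. The condition is a version of the strong second order sufficient condition of nonlinear programming \cite{ro2}, and it is related to the Lagrange Hessian condition of \cite{hn1,hn2}. It clearly holds if each curved constraint is strictly quasiconcave at its zeros on the convex boundary, but it is weaker than that (Example \ref{ex:hyperboloid}).

\begin{df}\label{df:robinson}
The pair $(\g,\h)$ has the \emph{Robinson property} if for every compact $C_0\subseteq C$ and every compact set $Y$ of Slater points there is $N\ge0$ such that
\[\frac{x+N\ga(x)y}{1+N\ga(x)}\in\conv S\qquad\text{for all }x\in C_0,\ y\in Y.\]
\end{df}

In words, a step from $x$ towards any Slater point, of length proportional to the violation $\ga(x)$, must lead into the convex hull. For concave $\g$ this is the observation behind Robinson's error bound \cite{ro1}.

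\subsection{Our contribution}
Assume the second order condition. We prove the following.
\begin{itemize}
\item If the flat constraints are linear, then $(\g,\h)$ has an exact Lasserre relaxation \emph{if and only if} $M(\g,\h)$ is Archimedean and the Robinson property holds (Theorem \ref{main}).
\item In this case the Robinson property is a condition at the finitely many isolated points of the sets $S\cap F$, where $F$ is a face of $C$ (Theorem \ref{faces}). It holds whenever active gradients are linearly independent (Corollary \ref{licq}). The theorem of Kriel and Schweighofer falls under the special case in which $C=\R^n$ and there is no point to be tested.
\item For arbitrary sos-concave $\h$, the equivalence in the first item persists after adding the redundant constraints $(\rho-\|\x\|^2)h$ for $h\in\h$. In particular, the relaxation given by the preordering is exact if and only if the Robinson property holds (Corollary \ref{preordering}). Without the added constraints the equivalence is false (Example \ref{ex:products}).
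\item For convex $S$ nothing has to be added. This yields \cite[Main Theorem 4.8]{ks1} for sos-concave constraints by means of real closed fields (Remark \ref{convex}). Such a proof was missing in \cite{ks2}.
\end{itemize}
At regular points, the non-strict form of \eqref{eq:definite} is necessary for exactness (Remark \ref{gap}). Sos-concavity cannot be weakened to concavity (Example \ref{ex:concave}). We do not estimate the degree of exactness, and we do not treat the relative notion of sos-concavity used in \cite{ks1}.

\subsection{The method}
Following Scheiderer \cite{s2} and \cite{ks2}, we obtain uniform degree bounds by working over the ring of finite elements of a real closed field. The proof in \cite{ks2} needs every supporting hyperplane to meet $S$ in finitely many points, with quadratic growth at each of them. Both properties fail here.

We therefore normalize a nonnegative linear polynomial by its smallest exact penalty parameter, which may make its coefficients infinitely large. Near each point of $S$ we then split it into a part that is nonnegative on $C$ and a finite part. An argument in the spirit of facial reduction \cite{bw} shows that the finite part has a local certificate of growth of \emph{some} order (Section \ref{sec:local}). These certificates are patched with a polynomial partition of unity (Section \ref{sec:patch}). The patching theorem plays the role of Scheiderer's Archimedean local-global principle \cite{s1}.

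\section{Prerequisites}

\subsection{Real closed fields}
We refer to \cite{bcr} and \cite[Section 2]{ks2}. Let $R$ be a real closed extension field of $\R$. Let $\O$ be the ring of its elements that are bounded by an integer, and let $\st\colon\O\to\R$ be the standard part homomorphism. We apply $\st$ coefficientwise to vectors and polynomials. Nonnegative elements of $\O$ are squares in $\O$.

Every ideal of $\O$ is convex. For a prime ideal $\q$, the quotient field of $\O/\q$ is therefore an ordered field. We write $a>\q$ if $a>0$ and $a\notin\q$.

The extension of a semialgebraic set $A\subseteq\R^n$ to $R$ is denoted by $A_R$. By the \emph{Tarski principle}, first order statements with real parameters transfer from $\R$ to $R$. The \emph{finiteness theorem} says that an ascending sequence of semialgebraic subsets of $\R^l$ reaches $\R^l$ if its extensions cover $R^l$ for every $R$.

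For $x\in\O^n$ put
\[I_x:=(X_1-x_1,\dots,X_n-x_n)\subseteq\O[\x],\qquad u_x:=\|\x-x\|^2.\]
If $\st x\ne\st y$, then some $x_i-y_i$ is a unit, so $I_x$ and $I_y$ are coprime.

\subsection{Quadratic modules}
A quadratic module of a ring is a subset that contains $1$ and is closed under addition and under multiplication by squares. For a quadratic module $M$ of $\O[\x]$, let
\[S(M):=\{z\in\R^n\mid\st p(z)\ge0\text{ for all }p\in M\}.\]

\begin{thm}\label{jacobi}
Let $M$ be a quadratic module of $\O[\x]$ containing $\rho-\|\x\|^2$ for some $\rho\in\N$.
\begin{enumerate}[(a)]
\item If $f\in\O[\x]$ and $\st f>0$ on $S(M)$, then $f\in M$.
\item If $w$ is a sum of squares, then $\{f\mid\exists N\in\N:Nw\pm f\in M\}$ is an ideal.
\end{enumerate}
\end{thm}

Part (a) is a case of Jacobi's theorem \cite{jac}. For both parts see \cite[Propositions 3 and 17, and Theorem 28 with $k=0$]{ks2}.

\begin{pro}[{\cite[Proposition 3.1]{nps}}]\label{duality}
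Let $S(\f)$ be compact with nonempty interior. Then $\f$ has an exact Lasserre relaxation if and only if some $M_d(\f)$ contains all linear polynomials that are nonnegative on $S(\f)$.
\end{pro}

The next lemma is standard, see \cite[Section 2.1]{mar}.

\begin{lem}\label{prime}
Let $Q$ be a quadratic module of $\O[\x]$ and let $\p$ be a prime ideal minimal over the ideal $Q\cap-Q$. If a sum of elements of $Q$ lies in $\p$, then so does each summand.
\end{lem}

\begin{proof}
Let $q_1,q_2\in Q$ with $q_1+q_2\in\p$. By minimality, $a^2(q_1+q_2)^l\in Q\cap-Q$ for some $a\notin\p$ and some odd $l$. All terms of the binomial expansion lie in $Q$. Hence $a^2q_1^l\in Q\cap-Q\subseteq\p$, and so $q_1\in\p$.
\end{proof}

\subsection{Concave polynomials and polyhedra}
For a polynomial $a$ and a point $x$, put
\[t_{a,x}:=a(x)+\nabla a(x)^T(\x-x).\]
If $h$ is sos-concave, then $t_{h,x}-h$ is a sum of squares of real polynomials in $\x$ and $x$ jointly \cite[Theorem 3.1]{ap}. For a flat constraint $h$, let
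\[V_h:=\{e\in\R^n\mid h(\x+se)=h\text{ for all }s\in\R\}.\]
This is a linear subspace of $\R^n$.

\begin{lem}\label{lineality}
If $h(x)=0$, $\nabla h(x)^Te=0$ and $h(x+e)\ge0$, then $e\in V_h$.
\end{lem}

\begin{proof}
By concavity $h$ vanishes on the segment from $x$ to $x+e$, hence on $x+\R e$. So $h(\frac{z+x}2+se)\ge\frac12h(z)$ for all $z\in\R^n$ and $s\in\R$. A concave function on $\R$ that is bounded below is constant.
\end{proof}

\begin{lem}[cf.\ \cite{hn1}]\label{flat}
Suppose $C$ is compact and $\varphi\in R[\x]_1$ is nonnegative on $C_R$. Then $\varphi=\si+\sum_{h\in\h}\mu_hh$ with a sum of squares $\si\in R[\x]$ and $\mu_h\in R_{\ge0}$.
\end{lem}

\begin{proof}
Since $C$ has interior points, all flat constraints are positive at some point. The Karush--Kuhn--Tucker theorem and the Tarski principle give a minimizer $x$ of $\varphi$ on $C_R$ with $\varphi=\varphi(x)+\sum_h\mu_ht_{h,x}$.
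\end{proof}

We use the linear theorems of the alternative (Farkas, Gordan, Motzkin), which hold over every ordered field. We also use \emph{Hoffman's bound} \cite{hof}: the distance from a point to a nonempty polyhedron $\{z\mid Az\ge c\}$ is at most a constant times the largest violation of an inequality, and the constant depends only on $A$.

\section{Patching certificates over real closed fields}\label{sec:patch}

In this section we fix $\rho\in\N$. Let $T$ be the quadratic module of $\O[\x]$ generated by $\rho-\|\x\|^2$. It is closed under multiplication, and $D:=S(T)$ is a closed ball. Let $M\supseteq T$ be a quadratic module of $\O[\x]$ with $S(M)\ne\emptyset$.

\subsection{Local quadratic modules}

\begin{df}
For $v\in S(M)$, let $M_v$ be the set of all sums of products $am$ with $m\in M$, $a\in\O[\x]$ and $\st a(v)>0$. We call $p\in\O[\x]$ \emph{certified at $v$} if
\[Np-u_x^K\in M_v\qquad\text{for some }N,K\in\N\text{ and }x\in\O^n.\]
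\end{df}

The set $M_v$ is a quadratic module containing $M$. It is closed under multiplication by every $a$ with $\st a(v)>0$, and every such $a$ is certified at $v$. A certificate at $v$ remains valid at all $z\in S(M)$ near $v$, and for these $z$ it gives
\begin{equation}\label{eq:growth}
N\st p(z)\ge\|z-\st x\|^{2K}.
\end{equation}

\begin{lem}\label{matrix}
Let $W$ be a symmetric $n\times n$ matrix over $\O[\x]$ with $\st W(v)\succ0$. Then $\xi^TW\xi\in M_v$ for all $\xi\in\O[\x]^n$.
\end{lem}

\begin{proof}
After a real change of basis, $\st W(v)$ is the identity matrix. Now use
\[\xi^TW\xi=\sum_i\Bigl(W_{ii}-\frac{n-1}n\Bigr)\xi_i^2+\frac12\sum_{i<j}\sum_\pm\Bigl(\frac1n\pm W_{ij}\Bigr)(\xi_i\pm\xi_j)^2.\qedhere\]
\end{proof}

\subsection{Approximation relative to a weight}\label{subs:weight}
Let $K\in\N$, let $Z\subseteq S(M)$ be finite, and let $x_v\in\O^n$ satisfy $\st x_v=v$ for $v\in Z$. Put
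\[w:=c_0\prod_{v\in Z}u_{x_v}^K,\qquad J:=\bigcap_{v\in Z}I_{x_v}^{4K}=\prod_{v\in Z}I_{x_v}^{4K},\]
where $c_0\in\R_{>0}$ is chosen so that $\st w\le1$ on $D$. Note that $w$ is a sum of squares and that $w^2\in J$. The damping factor in the next proof is borrowed from \cite[Theorem 53]{ks2}.

\begin{lem}\label{absorb}
Let $M'\in\{T,M\}$, $f\in J$ and $\eta\in\R_{>0}$. If $\st f\ge-\eta\st w$ on $S(M')$, then $f+2\eta w\in M'$.
\end{lem}

\begin{proof}
Consider the polynomials $\prod_v(\x-x_v)^{\beta_v}$, where each $\beta_v$ is a multi-index with $|\beta_v|=2K$. The products $aa'$ of two of them generate $J$, and $w^2$ is a positive real combination of all their squares. So $Nw^2\pm aa'$ is a sum of squares for large $N$. By Theorem \ref{jacobi}(b), $f+Nw^2\in T$ for some $N\in\N$. For $l\in\N$ we have
\[f+2\eta w=(f+Nw^2)(1-w)^{2l}+wq,\]
where
\[q:=2\eta+f\sum_{i=0}^{2l-1}(1-w)^i-Nw(1-w)^{2l}.\]
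On $S(M')$ we get $\st q\ge\eta-\frac N{2l}$. For large $l$, Theorem \ref{jacobi}(a) gives $q\in M'$.
\end{proof}

\begin{lem}\label{approx}
Let $\chi\colon D\to\R_{\ge0}$ be continuous, and suppose that near each $v\in Z$ it is identically $0$ or identically $1$. Let $a\in\O[\x]$ with $\st a>0$ on the support of $\chi$. Then for each $\eta\in\R_{>0}$ there is $s\in\O[\x]$ with
\[s^2-\chi(v)a\in I_{x_v}^{4K}\quad(v\in Z),\qquad|\st s^2-\chi\st a|\le\eta\st w\quad\text{on }D.\]
\end{lem}

\begin{proof}
If $\chi(v)=1$, then $a(x_v)$ is a positive unit of $\O$. The binomial series then gives a square root of $a$ modulo $I_{x_v}^{4K+1}$ that is positive at $x_v$. By the Chinese remainder theorem, choose $s_0$ congruent modulo $I_{x_v}^{4K+1}$ to this root if $\chi(v)=1$, and to $0$ if $\chi(v)=0$.

The function $\sqrt{\chi\st a}-\st s_0$ is $O(\|z-v\|^{4K+1})$ as $z\to v\in Z$. Hence it equals $\psi\st w^2$ for a continuous function $\psi$ on $D$. Take $s:=s_0+qw^2$, where $q\in\R[\x]$ is uniformly close enough to $\psi$.
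\end{proof}

\subsection{Partitions of unity}

\begin{thm}\label{patch}
Let $\cP\subseteq\O[\x]$, and suppose that at each point of $S(M)$ some element of $\cP$ is certified. Then there are finitely many $p_i\in\cP$ and $\tau_i\in T$ with
\[\sum_i\tau_i=1\qquad\text{and}\qquad\sum_i\tau_ip_i\in M.\]
In particular, a polynomial that is certified at every point of $S(M)$ lies in $M$.
\end{thm}

\begin{proof}
Let $Z$ be the compact set of all $v\in S(M)$ with $\st p(v)\le0$ for all $p\in\cP$. For $v\in Z$, choose a certificate $Np_v-u_{x_v}^K\in M_v$ with $p_v\in\cP$. By \eqref{eq:growth}, $\st x_v=v$ and $v$ is isolated in $Z$. So $Z$ is finite. Since $u_{x_v}^K(1-u_{x_v})\in M_v$, we can enlarge $K$ and use the same $K$ for all $v$. Define $w$ and $J$ as in Subsection \ref{subs:weight}.

For each $z\in S(M)$ there are $p_z\in\cP$ and $c_z\in\R_{>0}$ with $p_z-c_zw\in M_z$. For $z\notin Z$, take $p_z$ with $\st p_z(z)>0$. For $z\in Z$, use that $u_{x_z}^K$ divides $w$. Write
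\[p_z-c_zw=\sum_ja_{zj}m_{zj},\qquad m_{zj}\in M,\]
where all $\st a_{zj}$ are positive on an open neighborhood $U_z$ of $z$ that misses $Z\setminus\{z\}$.

From now on, $z$ runs through a finite set such that the $U_z$ cover $S(M)$. As $w\in M$, we may assume that all $c_z$ equal one number $c$. Choose continuous functions $\chi_z\ge0$ with compact support in $U_z$ such that $\sum_z\chi_z\le1$, with equality on a neighborhood of $S(M)$. Near $v\in Z$, the function $\chi_v$ is $1$ and all others are $0$. Fix an index $z_0$, and fix $\theta\in(0,1)$ so small that
\[q:=c(1-\theta w)+\theta p_{z_0}-\frac c2\]
has positive standard part on $S(M)$. Then $q\in M$.

Given $\eta>0$, apply Lemma \ref{approx} to $\chi_z$ with $a=1-\theta w$ and with $a=(1-\theta w)a_{zj}$. Call the results $s_z$ and $s_{zj}$. Then
\begin{align*}
f_1&:=1-\theta w-\sum_zs_z^2,\\
f_2&:=\sum_{z,j}(s_z^2a_{zj}-s_{zj}^2)m_{zj}+f_1(p_{z_0}-cw)
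\end{align*}
lie in $J$. With a constant $L$ that does not depend on $\eta$, we have $\st f_1\ge-L\eta\st w$ on $D$, and $|\st f_1|,|\st f_2|\le L\eta\st w$ on $S(M)$. For small $\eta$, Lemma \ref{absorb} yields
\[\tau:=f_1+\theta w\in T\qquad\text{and}\qquad f_2+\frac c2w\in M.\]
Now $\tau+\sum_zs_z^2=1$ and
\[\tau p_{z_0}+\sum_zs_z^2p_z=\sum_{z,j}s_{zj}^2m_{zj}+\Bigl(f_2+\frac c2w\Bigr)+wq\in M.\qedhere\]
\end{proof}

\section{Local certificates for linear polynomials}\label{sec:local}

We return to the setting of Subsection \ref{subs:setting} and assume the second order condition. The quadratic module $M$ is as in Section \ref{sec:patch}. We assume that it contains $\g$ and $\h$ and that $S(M)=S$.

\subsection{Real multipliers}
In this subsection and the next, $v$ is a point of the curved boundary and $B$ is the closed ball of radius $r\in\R_{>0}$ around $v$. For a multiplier $\la$ at $v$ and $k\in\N$, put
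\[A_k(\la):=\sum_{a\in G_v\cup H_v}\min\{\la_a,k\}\,\bigl(k\nabla a\nabla a^T-\hess a\bigr)(v).\]

\begin{rem}\label{augment}
The matrix $A_k(\la)$ is continuous in $\la$ and nondecreasing in $k$. Let $\la$ be definite. Then each unit vector $e$ satisfies $e^TA_k(\la)e>0$ for some $k$. By compactness of the sphere, $A_k(\la)\succ\frac1kI_n$ for all large $k$.
\end{rem}

\begin{lem}\label{alternative}
There are $k\in\N$ and a finite set $E\subseteq\R^n$ such that the following hold for all sufficiently small $r$.
\begin{enumerate}[(a)]
\item For $e\in E$, each constraint $a$ is positive on $B+e$, or it is flat with $e\in V_a$. In particular, $(C\cap B)+e\subseteq S$.
\item For each multiplier $\la$ without an entry $\infty$, we have $A_k(\la)\succeq\frac1kI_n$, or there is $e\in E$ with $\sum_a\la_a\nabla a(x)^Te\le-\frac1k$ for all $x\in B$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that a Slater point $y$ shows a multiplier not to be supporting. Put $e:=(1-s)(y-v)$, with $s\in(0,1)$ so small that $v+e$ is a Slater point. If a flat constraint $h$ vanishes at $v+e$, then by concavity it vanishes on the segment from $v$ to $y$, so $e\in V_h$ by Lemma \ref{lineality}. Thus $e$ satisfies (a) for small $r$.

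By the second order condition and Remark \ref{augment}, the compact space of multipliers is covered by the open sets
\[\Bigl\{\la\Bigm|A_k(\la)\succ\tfrac1kI_n\Bigr\}\qquad\text{and}\qquad\Bigl\{\la\Bigm|\sum_a\la_a\nabla a(v)^Te<-\tfrac2k\Bigr\},\]
where $k\in\N$ and $e$ is as above. These sets increase with $k$, so one $k$ and finitely many $e$ suffice.

Consider a set of the second kind and $h\in H_v$. If $e\notin V_h$, then $\nabla h(v)^Te\ge h(v+e)>0$, so $\la_h$ is bounded on this set. If $e\in V_h$, then $\nabla h(x)^Te=0$ for all $x$. Hence, for small $r$, replacing $v$ by $x\in B$ changes the sum by at most $\frac1k$.
\end{proof}

\subsection{Multipliers from a real closed field}
Fix $k$ and $E$ as in Lemma \ref{alternative}. Put
\[b:=r^2-\|\x-v\|^2,\qquad\cA:=G_v\cup H_v\cup\{b\}.\]
When a point $x\in(C\cap B)_R$ is understood, we write $t_a:=t_{a,x}$. Note that $t_h\in M$ for flat $h$, and that $t_b=b+u_x$, whence $t_b(v)\ge r^2$.

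\begin{df}
An expression $q=\al+\sum_{a\in\cA}\la_at_a$ with $\al,\la_a\in\O_{\ge0}$ is \emph{admissible} at $x$ if
\[\sum_{a\in\cA}\la_a|a(x)|\le2\al\qquad\text{and}\qquad q(x+e)\ge0\text{ for all }e\in E.\]
\end{df}

\begin{lem}\label{admissible}
The following holds for all sufficiently small $r$. If $q=\al+\sum_a\la_at_a$ is admissible at $x\in(C\cap B)_R$ and $\si:=\sum_{g\in G_v}\la_g$, then
\[Nq-\al-\la_b-\si u_x\in M_v\qquad\text{for some }N\in\N.\]
\end{lem}

\begin{proof}
For $\si=0$ this is clear. Let $\si>0$. By the Tarski principle, Lemma \ref{alternative}(b) applies to the family $(\la_a/\si)_{a\ne b}$.

\smallskip
\emph{Case 1: $A_k(\la/\si)\succeq\frac1kI_n$.} For $a\ne b$, put $\la_a':=\min\{\la_a,k\si\}$. This differs from $\la_a$ only for flat $a$. By Taylor's formula,
\[\Phi_a:=t_a-a+\frac k2(a-a(x))^2=(\x-x)^TW_a(\x,x)(\x-x),\]
where $W_a$ is a real symmetric polynomial matrix with $2W_a(v,v)=(k\nabla a\nabla a^T-\hess a)(v)$. Since $\la_a'/\si\le k$, we have $\sum_{a\ne b}(\la_a'/\si)W_a(v,x)\succeq\frac1{4k}I_n$ as soon as $r$ is below a bound that does not depend on $\la$. So $\Phi:=\sum_{a\ne b}(\la_a'/\si)\Phi_a$ satisfies $8k\Phi-u_x\in M_v$ by Lemma \ref{matrix}.

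Next, we have the identity
\[t_a=a(1-ka)+\frac k2(a+a(x))^2+\Phi_a-ka(x)^2.\]
Its first two terms lie in $M_v$, because $a(v)=0$. For small $r$, we have $|a|\le\frac1{4k}$ on $B$, and so $k\sum_{a\ne b}\la_a'a(x)^2\le\frac\al2$. Altogether,
\[q-\frac\al2-\la_bt_b-\si\Phi\in M_v,\]
and the assertion follows.

\smallskip
\emph{Case 2: $\sum_{a\ne b}\la_a\nabla a(x)^Te\le-\si/k$ for some $e\in E$.} Then
\[0\le q(x+e)\le3\al+2r\|e\|\la_b-\si/k.\]
Hence $\si\le L(\al+r\la_b)$ for a constant $L\ge1$ that does not depend on $r$. For $g\in G_v$ and $r\le1$, we may also assume $|t_g(v)|\le Lr^2$, by Taylor's formula. Put $q_1:=\al+\la_bt_b+\sum_{g\in G_v}\la_gt_g$. If $2L^2r\le1$, then
\[q_1(v)\ge\al+r^2\la_b-L^2r^2(\al+r\la_b)\ge\tfrac12(\al+r^2\la_b).\]
So $q_1/(\al+\la_b)$ lies in $\O[\x]$ and has positive standard part at $v$. For large $N$, the same is true of $(Nq_1-\al-\la_b-\si u_x)/(\al+\la_b)$. Since $q-q_1\in M$, we are done.
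\end{proof}

\subsection{Certificates of higher order}
Lemma \ref{admissible} certifies quadratic growth only if $\si$ is not infinitesimal. Hypothesis (P2) below allows us to handle the remaining case. It is essential that $\de$ may be infinitesimal there.

\begin{thm}\label{local}
Suppose that $C$ is compact. Let $\ell\in R[\x]_1$ and $\nu\in\N$ satisfy:
\begin{enumerate}[(P1)]
\item $\ell+\ga\ge0$ on $C_R$.
\item $\nu\ell(y)\ge\de^\nu$ whenever $y\in C_R$, $\de\in R$, $0<\de\le1$ and $g(y)\ge\de$ for all $g\in\g$.
\end{enumerate}
Then at each $v\in S$ some element of
\[\cP:=\{p\in\O[\x]_1\mid\ell-p\ge0\text{ on }C_R\}\]
is certified.
\end{thm}

\begin{proof}
Let $B=S(b)$ with $b=r^2-\|\x-v\|^2$ be a small ball on which all constraints outside $G_v\cup H_v$ are positive.

\medskip
\textbf{Claim 1:} If $v$ is inner and $r$ is small, then $\ell$ has a positive real lower bound on $(C\cap B)_R$.

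\smallskip
\emph{Explanation.} Write $v=\sum_{i\ge0}\theta_iz_i$ as a convex combination with positive weights, where all $z_i$ lie in $S$ and $z_0$ is a Slater point. For $h\in H_v$, the numbers $\nabla h(v)^T(z_i-v)\ge h(z_i)\ge0$ have weighted sum $0$. So $z_i-v\in V_h$ by Lemma \ref{lineality}.

For $x\in(C\cap B)_R$ and a real $s\in(0,1)$, put $z_i':=x+(1-s)(z_i-v)$. Then $x=\sum_i\theta_iz_i'$. For $h\in H_v$ we have $h(z_i')=h(x)\ge0$. Every other flat constraint is positive at $sv+(1-s)z_i$. So $z_i'\in C_R$ if $r$ is small in terms of $s$. For small $s$ and $r$, (P2) gives $\ell(z_0')\ge c$ with a fixed $c\in\R_{>0}$, and (P1) gives $\ell(z_i')\ge-\theta_0c/2$ for all $i$. Hence $\ell(x)\ge\theta_0c/2$.

\medskip
If $v$ is inner, take $r$ as in Claim 1 and put $G:=\emptyset$. Otherwise take $r$ as in Lemmata \ref{alternative} and \ref{admissible} and put $G:=G_v$. Let $\cA:=G\cup H_v\cup\{b\}$ and $g^-:=\max\{0,-g\}$.

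\medskip
\textbf{Claim 2:} There are $x\in(C\cap B)_R$ and $\al,\la_a\in R_{\ge0}$ with $\al\ge\ell(x)$ and
\begin{equation}\label{eq:kkt}
\ell=\al+\sum_{a\in\cA}\la_at_a,\qquad\sum_{a\in\cA}\la_a|a(x)|=2\sum_{g\in G}g^-(x)\le2\al.
\end{equation}
Moreover, $\la_g\le2$ for $g\in G$, and $\la_aa(x)=0$ for $a\notin G$.

\smallskip
\emph{Explanation.} Minimize $\ell(x)+2\sum_{g\in G}s_g$ subject to $x\in C\cap B$, $s_g\ge0$ and $s_g+g(x)\ge0$. For a real objective the minimum is attained, with $s_g=g^-(x)$. The Mangasarian--Fromovitz condition holds: move $x$ towards a point where $b$ and all flat constraints are positive, and increase the $s_g$ fast enough. So there are multipliers with
\[\nabla\ell=\sum_{a\in\cA}\la_a\nabla a(x),\qquad0\le\la_g\le2,\qquad-\la_gg(x)=2g^-(x)\quad(g\in G),\]
and with $\la_aa(x)=0$ for $a\notin G$. By the Tarski principle this also holds over $R$. Put $\al:=\ell(x)+2\sum_{g\in G}g^-(x)$. Then $\al\ge\sum_{g\in G}g^-(x)$, by Claim 1 if $v$ is inner and by (P1) otherwise.

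\medskip
Suppose first that $\la_b\notin\O$. By (P1), $\ell+N_0\ge0$ on $C_R$ for some $N_0\in\N$. For $N\in\N$, the number $\theta:=N/\la_b$ is infinitesimal. Put
\[p:=\theta\Bigl(\la_bt_b+\sum_{g\in G}\la_gt_g\Bigr)-(1-\theta)N_0.\]
Then $\ell-p=\theta(\al+\sum_{h\in H_v}\la_ht_h)+(1-\theta)(\ell+N_0)$, so $p\in\cP$. For large $N$ we have $\st p(v)\ge Nr^2-N_0>0$, and $p$ is certified at $v$.

Now let $\la_b\in\O$. For a large integer $N_1\ge\max\{2,\la_b\}$, put
\begin{equation}\label{eq:p}
p:=\min\{\al,N_1\}+\sum_{a\in\cA}\min\{\la_a,N_1\}\,t_a.
\end{equation}
Only $\al$ and the coefficients of flat constraints are truncated, so $p\in\cP$. If $v$ is inner, then $\st p(v)>0$ by Claim 1, and we are done. So let $v$ lie in the curved boundary. By Lemma \ref{alternative}(a), there is $c_1\in\R_{>0}$ such that for $e\in E$ and $h\in H_v$,
\begin{equation}\label{eq:th}
t_h(x+e)=h(x)\quad\text{if }e\in V_h,\qquad t_h(x+e)\ge h(x+e)\ge c_1\quad\text{if }e\notin V_h.
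\end{equation}

\medskip
\textbf{Claim 3:} For large $N_1$, the expression \eqref{eq:p} is admissible at $x$.

\smallskip
\emph{Explanation.} The first requirement follows from \eqref{eq:kkt}. Let $e\in E$. If $\al>N_1$, or if $\la_h>N_1$ for some $h$ with $e\notin V_h$, then the corresponding term of $p(x+e)$ is at least $N_1\min\{1,c_1\}$. It outweighs the terms belonging to $G\cup\{b\}$, which lie in $\O$ and do not depend on $N_1$. Otherwise $p(x+e)=\ell(x+e)$, since $\la_hh(x)=0$ for all $h$. This is nonnegative by (P1), because $x+e\in S_R$.

\medskip
By Lemma \ref{admissible}, $p\in M_v$. The set
\[Q:=\{f\in\O[\x]\mid\exists N\in\N:Np+f\in M_v\}\]
is a quadratic module containing $M_v$ and $-p$. Indeed, for $a\in\O[\x]$ and large $N$, we have $(N-a^2)p\in M_v$. It suffices to show that some power of $u_x$ lies in $Q\cap-Q$, for then $p$ is certified at $v$.

Assume that no power does. Then there is a prime ideal $\p$, minimal over $Q\cap-Q$, with $u_x\notin\p$. Put $\q:=\p\cap\O$. By Lemma \ref{prime}, the quotient field of $\O[\x]/\p$ is real. So it embeds into a real closed field $R'\supseteq\R$. Let $\zeta\in R'^n$ be the image of $\x-x$, and put
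\[H_0:=\{h\in H_v\mid h(x)\in\q,\ \zeta\in(V_h)_{R'}\},\qquad V:=\bigcap_{h\in H_0}V_h.\]
The empty intersection is $\R^n$. Thus $\zeta$ lies in the $R'$-span of $V$.

\medskip
\textbf{Claim 4:} If $q=\beta+\sum_a\kappa_at_a$ is admissible at $x$ and $q\in\p$, then $\beta\in\q$ and $\kappa_a\in\q$ for all $a\in\cA\setminus H_0$.

\smallskip
\emph{Explanation.} By Lemmata \ref{admissible} and \ref{prime}, the elements $\beta$, $\kappa_b$ and $\kappa_gu_x$ for $g\in G$ lie in $\p$. So $\kappa_g\in\q$, and hence $\sum_{h\in H_v}\kappa_ht_h\in\p$. Since $h$ and $t_h-h$ lie in $Q$, Lemma \ref{prime} shows $\kappa_hh,\kappa_ht_h\in\p$. Also $\kappa_hh(x)\in\q$, because $0\le\kappa_hh(x)\le2\beta$. If $\kappa_h\notin\q$, it follows that $h(x)$, $\nabla h(x)^T(\x-x)$ and $h$ lie in $\p$. Lemma \ref{lineality}, transferred to $R'$, then gives $h\in H_0$.

\medskip
\textbf{Claim 5:} Let $\cA_0:=\{a\in\cA\setminus H_0\mid a(x)\in\q\}$. There is $\xi$ in the $\O$-span of $V$ with $\nabla a(x)^T\xi>\q$ for all $a\in\cA_0$.

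\smallskip
\emph{Explanation.} Assume not. Apply Gordan's theorem over the quotient field of $\O/\q$ and clear denominators. This gives $\kappa_a\in\O_{\ge0}$ for $a\in\cA_0$, not all in $\q$, with
\[\sum_{a\in\cA_0}\kappa_a\nabla a(x)^Te\in\q\qquad\text{for all }e\in V.\]
For $N\in\N$ and $0\le\beta\in\q$, consider
\[q:=\beta+\sum_{a\in\cA_0}\kappa_at_a+N\sum_{h\in H_0}t_h.\]
Since $\zeta$ lies in the span of $V$, the image of $q$ in $R'$ is zero, i.e., $q\in\p$. By \eqref{eq:th}, we can fix $N$ so that $q(x+e)\ge0$ for all $e\in E\setminus V$, whatever $\beta$ is. For $e\in E\cap V$ we have $q(x+e)-\beta\in\q$. Moreover, $a(x)\in\q$ for all $a\in\cA_0\cup H_0$. So a suitable $\beta\in\q$ makes $q$ admissible. This contradicts Claim 4.

\medskip
We now apply Claim 4 to $p\in\p$. Since $N_1\notin\q$, the untruncated numbers $\al$ and $\la_a$ for $a\notin H_0$ lie in $\q$. By \eqref{eq:kkt}, $g^-(x)\in\q$ for $g\in G$. So every $a\in\cA$ satisfies $a(x)\in\q$ or $a(x)>\q$.

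Choose $s\in\O$ whose image in the ordered quotient field of $\O/\q$ is positive and sufficiently small. By Claim 5, the point $y:=x+s\xi$ satisfies $a(y)>\q$ for all $a\in\cA\setminus H_0$. For $h\in H_0$ we have $h(y)=t_h(y)=h(x)\ge0$. Hence $y\in(C\cap B)_R$, and
\[\de:=\min(\{1\}\cup\{g(y)\mid g\in\g\})>\q.\]
On the other hand, $\la_ht_h(y)=\la_hh(x)=0$ for $h\in H_0$. So \eqref{eq:kkt} gives $\ell(y)\in\q$. By (P2), $\de^\nu\in\q$. This is a contradiction, since $\q$ is prime.
\end{proof}

\section{Linear polynomials and truncated quadratic modules}

\subsection{Necessity of the error bound}
By separation, the inclusion in Definition \ref{df:robinson} is equivalent to
\begin{equation}\label{eq:dual}
\ell(x)+N\ga(x)\ell(y)\ge0\qquad\text{for all }\ell\in\R[\x]_1\text{ with }\ell\ge0\text{ on }S.
\end{equation}
We call $\f$ an \emph{extension} of $(\g,\h)$ if it consists of $\g$, $\h$ and finitely many (possibly no) further elements of their preordering. Then $S(\f)=S$. The next result needs no curvature hypothesis. Like the obstructions in \cite{nps,gn}, it comes from restricting certificates to lines.

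\begin{pro}\label{necessary}
If an extension $\f$ of $(\g,\h)$ has an exact Lasserre relaxation, then $M(\f)$ is Archimedean and $(\g,\h)$ has the Robinson property.
\end{pro}

\begin{proof}
By Proposition \ref{duality}, some $M_d(\f)$ contains every linear $\ell$ that is nonnegative on $S$. In particular, it contains $N\pm X_i$ for large $N$. The identity
\[2N(N^2-X_i^2)=(N+X_i)^2(N-X_i)+(N-X_i)^2(N+X_i)\]
shows that $M(\f)$ is Archimedean.

Each such $\ell$ can be written as $\sum_\pi\tau_\pi\pi$. Here $\pi$ runs through the products of distinct curved constraints, including $1$, and the $\tau_\pi$ are polynomials that are nonnegative on $C$, of degree bounded independently of $\ell$. Let $C_0$ and $Y$ be as in Definition \ref{df:robinson}. There are $s_0,\de\in(0,1)$ such that $y_s:=y+s(x-y)\in C$ satisfies $\pi(y_s)\ge\de$ for all $\pi$, $x\in C_0$, $y\in Y$ and $s\in[0,s_0]$.

To prove \eqref{eq:dual}, we may assume $\ell(x)<0$. Then
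\[0\le\de\,\tau_\pi(y_s)\le\ell(y_s)\le\ell(y)\qquad(0\le s\le s_0).\]
All norms on univariate polynomials of bounded degree are equivalent. Hence $0\le\tau_\pi(x)\le L\ell(y)$, with $L$ independent of $\ell$, $x$ and $y$. Also $\pi\ge-L'\ga$ on $C_0$ for some $L'$, because a negative product has a negative factor. Summing over $\pi$ gives \eqref{eq:dual}.
\end{proof}

\subsection{The criterion}

\begin{thm}\label{main}
Let $S=S(\g,\h)$ be compact with nonempty interior, let the entries of $\h$ be sos-concave, and assume the second order condition. Let $\f$ be an extension of $(\g,\h)$, for example $(\g,\h)$ itself. Suppose that at least one of the following holds:
\begin{enumerate}[(i)]
\item All $h\in\h$ are linear.
\item $S$ is convex.
\item There is $\rho\in\N$ with $(\rho-\|\x\|^2)h\in M(\f)$ for all $h\in\h$.
\end{enumerate}
Then the following are equivalent:
\begin{enumerate}[(a)]
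\item $\f$ has an exact Lasserre relaxation.
\item $M(\f)$ is Archimedean and $(\g,\h)$ has the Robinson property.
\end{enumerate}
\end{thm}

\begin{proof}
Proposition \ref{necessary} shows that (a) implies (b). Assume (b). Let $R$ be a real closed extension field of $\R$, and let $\ell\in R[\x]_1$ be nonnegative on $S_R$. We will show that $\ell$ lies in the quadratic module $M'$ generated by $\f$ in $R[\x]$.

This suffices. Indeed, consider for $d\in\N$ the semialgebraic set of those real linear polynomials that are negative somewhere on $S$ or are a sum of at most $d$ terms $s^2f$ of degree at most $d$, with $f\in\f\cup\{1\}$. By the finiteness theorem, one of these sets is all of $\R[\x]_1$. Then Proposition \ref{duality} gives (a).

Choose $\rho$ with $\rho-\|\x\|^2\in M(\f)$, large enough for (iii) in that case. Let $T$ be as in Section \ref{sec:patch}, and let $M\supseteq T$ be generated by $\f$ in $\O[\x]$. The polynomials $\rho+1\pm X_i$ lie in $T$ and are positive on $S$. We append them to $\h$. This makes $C$ compact, and it preserves $S$, the second order condition and the Robinson property. In case (iii), we have $Th\subseteq M$ for all $h\in\h$, old and new.

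\medskip
\emph{Normalization.} For $0<\de\le1$, put $Y_\de:=\{y\in C\mid g(y)\ge\de\text{ for all }g\in\g\}$. Let $N(\de)$ be the least $N\ge0$ such that \eqref{eq:dual} holds for all $x\in C$ and $y\in Y_\de$. This function is semialgebraic and nonincreasing. So $N(\de)\le\nu\de^{-\nu}$ for some $\nu\in\N$ \cite[Proposition 2.6.1]{bcr}. By the Tarski principle,
\[\ell+\nu\de^{-\nu}\ell(y)\ga\ge0\quad\text{on }C_R\]
for all $y$ and $\de$ as in (P2). Such $y$ and $\de$ exist, because $S$ has interior points. Hence the closed semialgebraic set
\[\{\ep\in R_{\ge0}\mid\ell+\ep\ga\ge0\text{ on }C_R\}\]
has a least element $\ep$, and $\ep\le\nu\de^{-\nu}\ell(y)$ for all these $y$ and $\de$.

If $\ep=0$, then $\ell\in M'$ by Lemma \ref{flat}. Otherwise, replace $\ell$ by $\ell/\ep$. Then (P1) and (P2) hold. By Theorem \ref{local} and compactness, there are $p_1,\dots,p_l\in\cP$ such that at each point of $S$ one of them is certified.

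\medskip
\emph{Case (iii).} Theorem \ref{patch} gives $\tau_i\in T$ with $\sum_i\tau_i=1$ and $\sum_i\tau_ip_i\in M$. By Lemma \ref{flat} and $Th\subseteq M$, each $\tau_i(\ell-p_i)$ lies in $M'$. Therefore
\[\ell=\sum_i\tau_i(\ell-p_i)+\sum_i\tau_ip_i\in M'.\]

In the other two cases, we find one $p\in\cP$ that is certified at every point of $S$. Then $p\in M$ by Theorem \ref{patch}, and $\ell-p\in M'$ by Lemma \ref{flat}.

\medskip
\emph{Case (i).} By Farkas' lemma, $\ell-p_i=\sum_{h\in\h\cup\{1\}}\mu_{ih}h$ with $\mu_{ih}\in R_{\ge0}$. The left hand sides differ by elements of $\O[\x]$. Apply Hoffman's bound, transferred to $R$, to these linear systems for the coefficients. It allows us to choose them with $\mu_{ih}-\mu_{1h}\in\O$. Put
\[p:=\ell-\sum_h\bigl(\min_i\mu_{ih}\bigr)h.\]
Then $p-p_i\in M$ for all $i$. So $p$ lies in $\cP$ and is certified everywhere.

\medskip
\emph{Case (ii).} Suppose some $p_i$ is certified at a point $v$ with $\st p_i(v)=0$. By \eqref{eq:growth}, $v$ is a strict local minimizer of the linear polynomial $\st p_i$ on the convex set $S$. So $\st p_i>0$ on $S\setminus\{v\}$, and we take $p:=p_i$. Otherwise, the compact convex image of $S$ under $(\st p_1,\dots,\st p_l)$ misses $\R_{\le0}^l$. By separation, some real convex combination $p\in\cP$ of the $p_i$ has positive standard part on $S$.
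\end{proof}

\begin{cor}\label{preordering}
Assume the second order condition, and let $\rho\in\N$ with $\|x\|^2<\rho$ on $S$. The following are equivalent:
\begin{enumerate}[(a)]
\item $(\g,\h)$ has the Robinson property.
\item The tuple of all products of distinct constraints has an exact Lasserre relaxation.
\item The tuple consisting of $\g$, $\h$ and the $(\rho-\|\x\|^2)h$ with $h\in\h\cup\{1\}$ has an exact Lasserre relaxation.
\end{enumerate}
\end{cor}

\begin{proof}
By Schm\"udgen's theorem \cite{sch}, the preordering of $(\g,\h)$ contains every polynomial that is positive on $S$, in particular $\rho-\|\x\|^2$. So both tuples are extensions with an Archimedean quadratic module, and both satisfy (iii).
\end{proof}

\begin{rem}\label{convex}
Let $S$ be convex, and let each $g\in\g$ be strictly quasiconcave at its zeros on $S$. Then $\nabla g(v)^T(y-v)>0$ for $v\in S$, $g\in G_v$ and every Slater point $y$. So there is $N$ with $x+N\ga(x)(y'-x)\in S$ for all $x,y'\in C$ near $v$ and $y$, respectively. Near pairs $(x,y)$ with $x\notin S$, the inclusion in Definition \ref{df:robinson} holds trivially for large $N$. By compactness, the Robinson property holds. Thus Theorem \ref{main} contains the sos-concave case of \cite[Main Theorem 4.8]{ks1}.
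\end{rem}

\subsection{Consequences for systems with linear constraints}
Let the flat constraints be linear. We count the polyhedron $C$ among its own faces. For a face $F$ and $v\in S\cap F$, define the polyhedral cone
\[L_F(v):=\{e\in\R_{\ge0}(F-v)\mid\nabla g(v)^Te\ge0\text{ for all }g\in G_v\}.\]
Call $(F,v)$ a \emph{critical pair} if $F$ contains a Slater point and $v$ is an isolated point of $S\cap F$ that lies in the curved boundary. There are only finitely many critical pairs.

\begin{thm}\label{faces}
Let all $h\in\h$ be linear, and assume the second order condition. Then $(\g,\h)$ has an exact Lasserre relaxation if and only if $M(\g,\h)$ is Archimedean and
\begin{equation}\label{eq:test}
\dist(v+se,\conv(S\cap F))=O(s^2)\qquad(s\downarrow0)
\end{equation}
for every critical pair $(F,v)$ and every $e\in L_F(v)$. It suffices to test a finite set of generators $e$ of each cone $L_F(v)$.
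\end{thm}

\begin{proof}
By Theorem \ref{main}, we have to show that \eqref{eq:test} is equivalent to the Robinson property. Note that $F\cap\conv S=\conv(S\cap F)$ for each face $F$.

Assume the Robinson property. For $e\in L_F(v)$ and small $s>0$, the point $x:=v+se$ lies in $F$, and $\ga(x)=O(s^2)$. Moving $x$ towards a Slater point in $F$ gives \eqref{eq:test}.

Conversely, assume \eqref{eq:test} for generators. Let $F$ be a face containing a Slater point.

\medskip
\textbf{Claim 1:} If $v\in F$ lies in the curved boundary, then $\dist(x,\conv(S\cap F))=O(\ga(x))$ for $x\in F$ near $v$.

\smallskip
\emph{Explanation.} Suppose some $z\in F$ satisfies $\nabla g(v)^T(z-v)>0$ for all $g\in G_v$. Then $x+N\ga(x)(z-x)\in S\cap F$ for a large $N$ and all $x\in F$ near $v$, and we are done.

Otherwise, Motzkin's theorem gives a multiplier $\la$ with real entries such that $\sum_a\la_a\nabla a(v)$ is orthogonal to $F-v$. Change $\la_h$ to $\infty$ for all flat $h$ that vanish on $F$. The first sum in Definition \ref{df:so} is then $0$ for $y\in F$ and $\infty$ for $y\in C\setminus F$. So $\la$ is supporting, hence definite. Consider
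\[f:=\sum_{\la_a<\infty}\la_a\,a\Bigl(1-\frac k2a\Bigr)\]
on the affine hull of $F$. It vanishes at $v$ together with its gradient. For large $k$, its Hessian at $v$ is negative definite by Remark \ref{augment}. Since $f\ge-2\ga$ on $F$ near $v$, we obtain
\[\|x-v\|^2=O(\ga(x))\qquad(x\in F\text{ near }v).\]
In particular, $(F,v)$ is a critical pair.

It follows that $\nabla g(v)^T(x-v)\ge-O(\ga(x))$ for $g\in G_v$. By Hoffman's bound, the projection $e$ of $x-v$ onto $L_F(v)$ satisfies $\|x-v-e\|=O(\ga(x))$. Also $\|e\|\le\|x-v\|$. By Carath\'eodory's theorem, $e$ is $s$ times a convex combination of the generators, with $s=O(\|e\|)$. The distance to a convex set is a convex function. So \eqref{eq:test} gives $\dist(v+e,\conv(S\cap F))=O(\|e\|^2)=O(\ga(x))$.

\medskip
\textbf{Claim 2:} For every compact $C_0\subseteq F$ and every compact set $Y\subseteq F$ of Slater points, there is $N$ such that $\ell(x)+N\ga(x)\ell(y)\ge0$ for all $x\in C_0$, $y\in Y$ and all linear $\ell$ that are nonnegative on $S\cap F$.

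\smallskip
\emph{Explanation.} We use induction on $\dim F$. If the claim fails, there are sequences with
\begin{equation}\label{eq:fail}
\ell_j(x_j)+j\ga(x_j)\ell_j(y_j)<0\qquad(j\in\N).
\end{equation}
Regard the $\ell_j$ as functions on the affine hull of $F$ and normalize them. Passing to a subsequence, we may assume $\ell_j\to\ell\ne0$, $x_j\to v$ and $y_j\to y$.

Suppose first that $\ell$ is positive at all Slater points in $F$. Then \eqref{eq:fail} forces $\ga(x_j)\to0$. So $v\in S\cap F$ and $\ell(v)=0$. Since $F$ is a face, $v$ cannot be inner. Claim 1 gives $\ell_j(x_j)\ge-O(\ga(x_j))$, which contradicts \eqref{eq:fail} because $\ell(y)>0$.

Now suppose that $\ell$ vanishes at a Slater point $y^*\in F$. If $\ell(y)=0$, choose $y^*:=y$. Near $y^*$ the sets $F$ and $S\cap F$ agree, so $\ell\ge0$ on $F$. Its zero set $F'$ in $F$ is a proper face containing $y^*$. For $z\in F$, let $z'$ be the nearest point of $F'$. By Hoffman's bound, $\ell(z)\ge2c\|z-z'\|$ for some $c>0$. For large $j$, it follows that
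\[\ell_j(z)\ge\ell_j(z')+c\|z-z'\|\qquad(z\in F).\]
Put $y_j^*:=y_j'$ if $\ell(y)=0$, and $y_j^*:=y^*$ otherwise. Then $y_j^*\to y^*$ and $\ell_j(y_j^*)\to0$. For large $j$, the point $y_j^*$ is a Slater point and $0\le\ell_j(y_j^*)\le\ell_j(y_j)$. The function $\ga$ is Lipschitz on bounded sets. So the induction hypothesis for $F'$ gives constants $N$ and $L$ such that, for large $j$,
\begin{align*}
\ell_j(x_j)&\ge-N\bigl(\ga(x_j)+L\|x_j-x_j'\|\bigr)\ell_j(y_j^*)+c\|x_j-x_j'\|\\
&\ge-N\ga(x_j)\ell_j(y_j).
\end{align*}
This again contradicts \eqref{eq:fail}.

\medskip
For $F=C$, Claim 2 is the Robinson property.
\end{proof}

\begin{cor}\label{licq}
Let all $h\in\h$ be linear, let $M(\g,\h)$ be Archimedean, and assume the second order condition. Then $(\g,\h)$ has an exact Lasserre relaxation in each of the following cases:
\begin{enumerate}[(a)]
\item At each point $v$ of the curved boundary, the gradients $\nabla a(v)$ with $a\in G_v\cup H_v$ are linearly independent.
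\item $\h$ is empty and no isolated point of $S$ lies in the convex boundary.
\end{enumerate}
\end{cor}

\begin{proof}
There are no critical pairs. In (b) this is the hypothesis. In (a), choose $e$ with $\nabla h^Te=0$ for $h\in H_v$ and $\nabla g(v)^Te=1$ for $g\in G_v\ne\emptyset$. Then $v+se\in S\cap F$ for small $s>0$ and every face $F$ containing $v$.
\end{proof}

Part (b) contains \cite[Corollary 56]{ks2}.

\begin{ex}
Let $g:=-(1-X_1^2-X_2^2)(4-(X_1-4)^2-X_2^2)$ and $h:=c-X_2$ with $c>-2$. The set $S(g)$ consists of two disjoint disks, so $M(g,h)$ is Archimedean by Schm\"udgen's theorem. Also $g$ is strictly quasiconcave at its zeros. A critical pair exists only for $c=\pm1$. In that case \eqref{eq:test} fails for the line $F=\{X_2=c\}$, the point $v=(0,c)$ and $e=(-1,0)$. So there is an exact Lasserre relaxation if and only if $|c|\ne1$. The case $c=1$ is \cite[Example 4.10]{ks1}.
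\end{ex}

\begin{ex}\label{ex:hyperboloid}
Let $g:=1+X_3^2-X_1^2-X_2^2$ and $\h:=(1-X_3,1+X_3)$. The zero set of $g$ is ruled, so $g$ is strictly quasiconcave at none of its zeros. The curved boundary consists of the two circles on which $g$ and a flat constraint $h$ vanish. There, Slater points near the opposite circle show that supporting multipliers have $\la_h>0$. So \eqref{eq:definite} concerns only vectors tangent to the circle, and the second order condition holds.
\end{ex}

\subsection{Can the hypotheses be weakened?}
We first show that Theorem \ref{main} becomes false if (i)--(iii) are dropped, even for concave quadratic flat constraints.

\begin{ex}\label{ex:products}
In the variables $X_1,X_2,Y,Z$, let
\begin{align*}
h_\pm&:=Z-Y^2-Z^2\pm YZ,\\
b_\pm&:=4-(X_1\mp Y)^2-(X_2\mp3)^2-Y^2-Z^2,\qquad g:=-b_+b_-.
\end{align*}
The set $S(g)$ is the union of two disjoint ellipsoids. So $M(g)$ is Archimedean and $g$ is strictly quasiconcave at its zeros. Let $V:=\R^2\times\{(0,0)\}$. The set $C=S(h_+,h_-)$ is invariant under $V$, and $y^2+z^2\le z\le1$ on $C$.

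The Robinson property holds. Indeed, for $x\in C$, the slice $S\cap(x+V)$ consists of two disks of radius at least $\sqrt3$, and one of the numbers $b_\pm(x)$ is at most $-5$. It follows that $x+\ga(x)e\in S$ for some $e\in V$ with $\|e\|\le1$. If $y$ ranges over a compact set of Slater points and $N$ is large, then $y-e/N\in S$. Now use
\[x+N\ga(x)y=(x+\ga(x)e)+N\ga(x)(y-e/N).\]

Assume that $(g,h_+,h_-)$ has an exact Lasserre relaxation. For $\ep>0$, let $m_\ep$ be the minimum of $Z+\ep X_1$ on $S$. Then
\[Z+\ep X_1-m_\ep=\si_0+\si_1g+\si_+h_++\si_-h_-\]
with sums of squares whose degrees are bounded independently of $\ep$. The reflection $\iota(x_1,x_2,y,z):=(x_1,-x_2,-y,z)$ exchanges $b_+$ with $b_-$ and $h_+$ with $h_-$. So there are minimizers $\xi=(x_1,x_2,y,z)$ and $\iota(\xi)$ with $b_+(\xi)\ge0$.

For small $\eta>0$, the point $(-\eta-\sqrt{4-\eta^2-4\eta^4},\,3,\,-\eta,\,2\eta^2)$ lies in $S$ and shows that $m_\ep<-2\ep$. Since $x_1\ge y-2$, we must have $y<0$, and hence $z>0$. Therefore $h_+(\iota(\xi))=h_-(\xi)>h_+(\xi)\ge0$. This forces $\si_-(\xi)=\si_+(\iota(\xi))=0$.

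The sums of squares stay bounded as $\ep\to0$, because $S$ has interior points. In the limit along a subsequence, we obtain
\[Z=\si_0+\si_1g+\si_+h_++\si_-h_-\]
with nonnegative polynomials, where both $\si_+$ and $\si_-$ have a zero in $V$. Since $g$ is positive on a nonempty open subset of $V$, both $\si_0$ and $\si_1$ vanish on $V$. Being nonnegative, they have vanishing gradients there. Differentiating with respect to $Z$ gives $\si_++\si_-=1$ on $V$. So $\si_+$ and $\si_-$ are bounded on $V$, hence constant, hence zero on $V$. This is a contradiction.
\end{ex}

\begin{ex}\label{ex:concave}
Sos-concavity cannot be replaced by concavity. Blekherman showed that there are convex forms that are not sums of squares, and \cite{sau} gives a quartic example $p\in\R[X_1,\dots,X_{n-1}]$. By adding a small multiple of $(X_1^2+\dots+X_{n-1}^2)^2$, we may assume that $p$ is positive definite. Let $h:=X_n-X_n^2-p$, and let $\g$ be empty. Then $S$ is a convex body, $M(h)$ is Archimedean, and the second order condition and the Robinson property hold trivially. Yet $X_n\notin M(h)$, although $X_n\ge0$ on $S$. Otherwise we could substitute the power series solution $X_n=p+p^2+\cdots$ of $h=0$ into a certificate, and the terms of lowest degree would show that $p$ is a sum of squares.
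\end{ex}

\begin{rem}\label{gap}
The following variant of the computation in \cite[Proposition 59]{ks2} shows that the second order condition is close to being necessary. Suppose that $(\g,\h)$ has an exact Lasserre relaxation and that the active gradients at $v\in S$ are linearly independent. Let $\la$ be a multiplier with real entries such that $\ell:=\sum_a\la_at_{a,v}$ is nonnegative on $S$. Write $\ell=\si_0+\sum_a\si_aa$ with sums of squares.

Then $\si_0$ and the $\si_a$ with $a(v)>0$ vanish at $v$. Comparing gradients gives $\si_a(v)=\la_a$ for the active constraints. A sum of squares that vanishes at $v$ has zero gradient and positive semidefinite Hessian there. So the second derivative of $\ell$ in a direction $e$ as in Definition \ref{df:so} yields
\[\sum_a\la_a\,e^T\hess a(v)e\le0.\]
For such multipliers, only the strictness of \eqref{eq:definite} is an additional hypothesis.
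\end{rem}

\begin{thebibliography}{NPS}

\bibitem[AP]{ap} A.\,A. Ahmadi, P.\,A. Parrilo, A complete characterization of the gap between convexity and sos-convexity, SIAM J. Optim. 23 (2013), 811--833.

\bibitem[BCR]{bcr} J. Bochnak, M. Coste, M.-F. Roy, Real algebraic geometry, Springer, 1998.

\bibitem[BW]{bw} J. Borwein, H. Wolkowicz, Regularizing the abstract convex program, J. Math. Anal. Appl. 83 (1981), 495--530.

\bibitem[GN]{gn} J. Gouveia, T. Netzer, Positive polynomials and projections of spectrahedra, SIAM J. Optim. 21 (2011), 960--976.

\bibitem[HN1]{hn1} J.\,W. Helton, J. Nie, Semidefinite representation of convex sets, Math. Program. 122 (2010), 21--64.

\bibitem[HN2]{hn2} J.\,W. Helton, J. Nie, Sufficient and necessary conditions for semidefinite representability of convex hulls and sets, SIAM J. Optim. 20 (2009), 759--791.

\bibitem[Ho]{hof} A.\,J. Hoffman, On approximate solutions of systems of linear inequalities, J. Res. Nat. Bur. Standards 49 (1952), 263--265.

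\bibitem[Hu]{hua} L. Huang, Quantitative bounds on the exact relaxation order of the Sum-of-Squares hierarchy, arXiv:2612.20930.

\bibitem[Ja]{jac} T. Jacobi, A representation theorem for certain partially ordered commutative rings, Math. Z. 237 (2001), 259--273.

\bibitem[KS1]{ks1} T.-L. Kriel, M. Schweighofer, On the exactness of Lasserre relaxations for compact convex basic closed semialgebraic sets, SIAM J. Optim. 28 (2018), 1796--1816; arXiv:1704.07231.

\bibitem[KS2]{ks2} T.-L. Kriel, M. Schweighofer, On the exactness of Lasserre relaxations and pure states over real closed fields, Found. Comput. Math. 19 (2019), 1223--1263; arXiv:1710.07521.

\bibitem[La]{las} J.\,B. Lasserre, Convex sets with semidefinite representation, Math. Program. 120 (2009), 457--477.

\bibitem[Ma]{mar} M. Marshall, Positive polynomials and sums of squares, Math. Surveys Monogr. 146, Amer. Math. Soc., 2008.

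\bibitem[NPS]{nps} T. Netzer, D. Plaumann, M. Schweighofer, Exposed faces of semidefinitely representable sets, SIAM J. Optim. 20 (2010), 1944--1955.

\bibitem[Ni]{nie} J. Nie, Optimality conditions and finite convergence of Lasserre's hierarchy, Math. Program. 146 (2014), 97--121.

\bibitem[R1]{ro1} S.\,M. Robinson, An application of error bounds for convex programming in a linear space, SIAM J. Control 13 (1975), 271--273.

\bibitem[R2]{ro2} S.\,M. Robinson, Strongly regular generalized equations, Math. Oper. Res. 5 (1980), 43--62.

\bibitem[Sa]{sau} J. Saunderson, A convex form that is not a sum of squares, Math. Oper. Res. 48 (2023), 569--582.

\bibitem[S1]{s1} C. Scheiderer, Sums of squares on real algebraic surfaces, Manuscripta Math. 119 (2006), 395--410.

\bibitem[S2]{s2} C. Scheiderer, Semidefinite representation for convex hulls of real algebraic curves, SIAM J. Appl. Algebra Geom. 2 (2018), 1--25.

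\bibitem[Sm]{sch} K. Schm\"udgen, The $K$-moment problem for compact semi-algebraic sets, Math. Ann. 289 (1991), 203--206.

\end{thebibliography}
\end{document}
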